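# Exact degeneracy of interacting Landau levels and quantum group $sl_q(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study every energy level of $n$ interacting electrons in one Landau level on a torus with $N$ flux quanta. For generic translation-invariant forces involving at most three electrons (four if $N$ is even), each level is a single irreducible cyclic representation of $sl_q(2)$, of dimension $N/\gcd(n,N)$. This holds for all $0<n<N$. Pair forces have an additional inversion symmetry. For generic pair forces, large odd $N$ and filling bounded away from 0 and 1, we prove that a level contains at most two cyclic representations, and exactly two if its momentum is nonzero. If $N$ is also prime, every level is exactly $N$-fold degenerate.

&nbsp;

A symmetry forces energy levels to be degenerate, because each level carries a representation of the symmetry algebra. This argument gives only a lower bound. A level may contain several irreducible representations, as the hydrogen atom shows for the rotation group. To conclude that a symmetry governs the degeneracy, one must also exclude such coincidences, and for an interacting system there is usually no exact solution to consult.

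For charged particles in a magnetic field, Wiegmann and Zabrodin [1] and Sato [2] built the quantum group $sl_q(2)$ from magnetic translations. Chen, Kuang and Ge [3] identified the degeneracy of a one-particle Landau level on a torus with the dimension of a cyclic representation. For $n$ interacting electrons and $N$ flux quanta, Haldane [4] showed that every degeneracy is a multiple of $N/\gcd(n,N)$; see also [5,6]. Chen and Ge [7] extended the quantum group to this case, but assumed that a level is irreducible. The evidence known to us against further degeneracy is numerical [8]. Generic simplicity has been proved for translation-invariant qubit rings of odd prime length [9], and for Schrödinger operators with finite symmetry whose potential ranges over all invariant functions on configuration space [10]. Neither result covers few-body forces in a Landau level.

In this letter we prove the missing upper bounds. We factor the characteristic polynomial as a function of all the couplings. We then follow its factors near the purely electrostatic interactions, familiar from the thin-torus limit [11], where the problem becomes one about subsets of $\mathbb Z_N$.

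Consider spin-polarized electrons on a torus with total flux $N$ quanta, projected to any one Landau level. This level has a basis $|x\rangle$, $x\in\mathbb Z_N$, on which the primitive magnetic translations act by
$$X|x\rangle=|x+1\rangle,\qquad Z|x\rangle=\omega^x|x\rangle,\qquad \omega=e^{2\pi i/N}.\tag{1}$$
Let $0<n<N$, $\nu=n/N$, $d=\gcd(n,N)$ and $m=N/d$. The operators $T=X^{\otimes n}$ and $U=Z^{\otimes n}$ satisfy $UT=q^2TU$, where $q=e^{i\pi\nu}$. Following [1,3,7], with an extra phase $\theta=e^{i\pi/2N}$, put
$$J_-=\frac{-i\,(T+\theta U)}{q-q^{-1}},\qquad J_+=J_-^\dagger,\qquad K=q\theta^{-1}U^{-1}T.\tag{2}$$
These obey the relations of $sl_q(2)$:
$$[J_+,J_-]=\frac{K-K^{-1}}{q-q^{-1}},\qquad KJ_\pm K^{-1}=q^{\pm2}J_\pm .\tag{3}$$

For a momentum $\kappa=(\kappa_1,\kappa_2)\in\mathbb Z_d^2$, with $0\le\kappa_1<d$, let $\mathcal M_\kappa$ be the subspace where $U=\omega^{\kappa_1}$ and $T^m=e^{2\pi i\kappa_2/d}$. The Hilbert space is the direct sum of the spaces $T^j\mathcal M_\kappa$, $0\le j<m$. Each nonzero vector of $\mathcal M_\kappa$ generates an $m$-dimensional multiplet. On it $(T+\theta U)^m=T^m+\theta^mU^m$ is a nonzero scalar, because $\theta^{2N}=-1$. Thus $J_\pm$ are invertible and move the eigenvalue of $K$ through $m$ values. Each multiplet is therefore an irreducible cyclic representation.

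Let $\mathcal V_r$ be the real space of Hermitian operators that commute with $T,U$ and are sums of terms involving at most $r$ electrons. It consists exactly of the projected translation-invariant potentials involving at most $r$ electrons. Indeed, a projected plane wave is a monomial in $X,Z$ times a form factor, which is nonzero for all large wave vectors. The invariant products of monomials are those whose wave vectors sum to zero modulo $N$. For two or more electrons these vectors have large representatives with sum exactly zero.

A property is called *generic* if it holds outside the zero set of a nonzero polynomial on $\mathcal V_r$. We shall prove three statements.

**(A)** *Let $r=3$ for odd $N$ and $r=4$ for even $N$. For every $0<n<N$ and generic $H\in\mathcal V_r$, every level is one irreducible cyclic representation, and its degeneracy is exactly $m$.*

**(B)** *For each $\delta>0$ there is $N_0$ with the following property. If $N\ge N_0$ is odd, $\delta\le\nu\le1-\delta$ and $H\in\mathcal V_2$ is generic, then every level containing a state of momentum $\kappa\ne0$ has degeneracy exactly $2m$. Every other level has degeneracy $m$ or $2m$.*

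**(C)** *If $N$ in (B) is prime, every level has degeneracy exactly $N$.*

Pair forces commute with the inversion $I:x\mapsto-x$, which sends $\kappa$ to $-\kappa$. Hence (A) is false with $r=2$ whenever $d\ge3$, and $r=3$ cannot be lowered.

Write $P_\kappa(\lambda;H)=\det(\lambda-H)|_{\mathcal M_\kappa}$. A *factor* will mean an irreducible factor over $\mathbb C$, monic in $\lambda$. A product of distinct factors has nonzero discriminant, so it has simple roots for generic $H$. We must therefore exclude repeated factors and factors common to different sectors. Each factor $Q$ is homogeneous, so the sum of its roots is linear in $H$.

The finite Fourier transform preserves $\mathcal V_r$ and exchanges $\kappa_1,\kappa_2$ up to sign. For odd $N$, multiplication of $|x\rangle$ by $\omega^{\pm x^2/2}$ also preserves $\mathcal V_r$ and shifts $\kappa_2$ by $\pm\kappa_1$. Thus $\kappa_2$, and for odd $N$ also $\kappa_1+\kappa_2$, may be made the first coordinate.

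A *configuration* $f$ is an $n$-element subset of $\mathbb Z_N$, identified with its indicator function. Set
$$\hat f(k)=\sum_xf(x)\omega^{kx},\qquad S_k=|\hat f(k)|^2.\tag{4}$$
The letter $D$ will denote an electrostatic element of $\mathcal V_r$. This is a Hermitian combination of the diagonal operators $\hat f(k_1)\cdots\hat f(k_s)$ with $s\le r$ and $\sum k_i=0$. The *weight* of $f$ is the linear function $\ell(D)=\langle f|D|f\rangle$. On these operators a factor $Q$ splits into terms $\lambda-\ell(D)$, and we call the $\ell$ that occur the weights of $Q$. Degenerate perturbation theory [12] will be used freely.

We begin with (A). If $n\le3$ or $N-n\le3$, then $\mathcal V_3$ contains every Hermitian operator commuting with $T,U$, and the claim is clear. So let $4\le n\le N-4$. Call $f$ and its weight *good* if $\hat f(1)\ne0$, and *bad* otherwise.

Grünbaum and Moore proved that a subset with $\hat f(1)\neq0$ is determined up to translation by its correlations of order at most three when $N$ is odd, and at most four for any $N$ ([13], Theorems 3 and 5; see also [14]). A good weight therefore occurs at most once in $\mathcal M_\kappa$. We show in four steps that $P_\kappa$ is irreducible.

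First, *every factor has a good weight.* A *step* $(x,y)$ moves one electron from $x$ to $x+1$ and another from $y+1$ to $y$, the four sites being distinct. It changes $\hat f(1)$ by $(\omega-1)(\omega^x-\omega^y)\ne0$, so it never joins two bad configurations. Let
$$G=\sum_x\ \sum_{2\le y-x\le N/2}c^\dagger_{x+1}c^\dagger_yc_{y+1}c_x .\tag{5}$$
Every bad $f$ admits one of these steps. Its gaps are shorter than $N/2$, and a gap of length at least two supplies a step. If all gaps have length one, two empty sites lie within distance $N/4$, and they supply a step.

Conversely, a chord $\omega^x-\omega^y$ determines $(x,y)$ up to replacement by $(y+N/2,x+N/2)$. It thus determines at most one term of Eq. (5). No configuration arises from two bad ones, so $G$ is injective on their span. The same holds for $G+tG^\dagger$ with all but finitely many $t$. Taking $|t|=1$ and adjusting a phase gives a Hermitian $F\in\mathcal V_2$ with this property.

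By second-order perturbation theory, all eigenvalues of $S_1+\epsilon F$ that start at zero are negative for small $\epsilon\ne0$. If $Q$ had only bad weights, the sum of its roots would vanish at $\epsilon=0$ and be negative on both sides. This contradicts linearity.

Second, *a line through two good weights contains no third weight.* Suppose that $\ell=t\ell_1+(1-t)\ell_2$ with $0<t<1$ and $\ell_1\ne\ell_2$, two of these weights being good. Then $\ell$ is good. Let $\Delta$ denote the difference between values at $\ell_1$ and $\ell_2$. Some $\Delta S_k$ is nonzero, since otherwise each product $\hat f(k_1)\cdots\hat f(k_s)$ would have constant modulus on the three weights and hence be constant. For $r=4$ this is already impossible, because both $S_k$ and $S_k^2$ are linear functions of the weight.

Now let $N$ be odd and $r=3$. Apply the Cauchy–Schwarz inequality to the convex combination that gives $\hat f(a)\hat f(b)\hat f(-a-b)$ at $\ell$. With all $S_k$ evaluated at $\ell$, we obtain
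$$S_aS_bS_{a+b}\le\big[S_aS_b+t(1-t)\,\Delta S_a\Delta S_b\big]S_{a+b}.\tag{6}$$
The $S_k$ with $k$ a unit of $\mathbb Z_N$ are Galois conjugate to $S_1\neq0$. Hence $\Delta S_a\Delta S_b\ge0$ whenever $a+b$ is a unit.

Suppose $\Delta S_1=0$, and write any $k$ as a sum $a+b$ of units. The squared modulus of $\hat f(a)\hat f(b)\hat f(-k)$ is then a fixed positive multiple of $S_k$ on the three weights. Strict convexity forces $\Delta S_k=0$ for all $k$, which was excluded. We may thus assume $\Delta S_1>0$.

Since $\sum_kS_k=nN$, some $\Delta S_b$ is negative. If $3\mid N$, choose the sign of $b$ so that $b\not\equiv2\pmod 3$. The Chinese remainder theorem gives a unit $a$ such that $a+1$ and $a+b$ are units. Then $\Delta S_a\neq0$ must have the sign of both $\Delta S_1$ and $\Delta S_b$, a contradiction.

Third, *good configurations $f,f'$ joined by a step belong to the same factor of $P_\kappa$.* We may assume that their weights $\ell,\ell'$ differ. Let the step replace the pair $A$ by the pair $B$, and consider
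$$G_j=\sum_xT^x\,c_B^\dagger\,(c_j^\dagger c_j)\,c_A\,T^{-x},\qquad j\notin A\cup B.\tag{7}$$
Its matrix element between the two vectors of $\mathcal M_\kappa$ is $\sum_R w_RR(j)$, with nonzero $w_R$ independent of $j$. The sum is over a nonempty collection of sets $R$ for which $R\cup A$ and $R\cup B$ are translates of $f$ and $f'$.

Since $f$ is good, $R$ is determined by $\hat R(1)$. This number lies on two circles with the distinct centres $-\hat A(1)$ and $-\hat B(1)$. There are thus at most two sets $R$, and some $j$ belongs to exactly one of them. Hence some $F\in\mathcal V_3$ has a nonzero matrix element between the two vectors.

We now use an avoided crossing [15]. By the second step there is a $D_0$ at which $\ell$ and $\ell'$, and no other weight, take a common value. Choose $D_1$ with $\ell(D_1)>\ell'(D_1)$. For small $\epsilon>0$, the upper of the two nearby eigenvalues of
$$D_0+\epsilon(D_1\cos t+F\sin t),\qquad 0\le t\le\pi,\tag{8}$$
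stays simple and passes from $\ell$ to $\ell'$. A simple eigenvalue cannot pass from one factor to another.

Fourth, *good configurations with the same sum modulo $N$ are connected by steps through good configurations.* Lift two configurations to increasing integer sequences with $x_{i+n}=x_i+N$ and $x'_{i+n}=x'_i+N$, indexed so that their sums over one period agree. If $x'_i-x_i$ is not identically zero, move right the last electron of a run on which it is maximal. Move left the first electron of a run on which it is minimal. This is an allowed step, and it lowers $\sum|x'_i-x_i|$ by two. So a path exists.

To bypass a bad $f$ on this path, it suffices to connect its neighbours, which are all good. If $f$ has $b$ blocks, number their ends cyclically by $\mathbb Z_{2b}$. A step is a choice of two ends of opposite parity that do not bound a block or gap of length one. Two steps sharing an end give configurations joined by a step. We therefore need the allowed pairs of ends to form a connected set of edges.

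A single block is good. For $b\ge4$, the allowed differences 3 and 5 generate $\mathbb Z_{2b}$. For $b=2,3$, some block and some gap have length at least two, which settles $b=2$. For $b=3$, these two edges connect the three diagonals of the hexagon unless they are opposite. The only disconnected case is $101^{n-2}01$ followed by a long gap. It is one step from a single block, so
$$|\hat f(1)|\ge\frac{\sin(4\pi/N)}{\sin(\pi/N)}-4\sin(\pi/N)>0\qquad(N\ge8),\tag{9}$$
and it is not bad.

All good weights of $\mathcal M_\kappa$ thus lie in one factor. They are simple and every factor has one, so $P_\kappa$ is irreducible. A good weight determines $f$ up to translation, and hence determines $\kappa_1$. So $P_\kappa\ne P_{\kappa'}$ if $\kappa_1\ne\kappa_1'$, and by the Fourier transform also if $\kappa_2\ne\kappa_2'$. This proves (A), our first main conclusion.

We turn to pair forces. Now a weight is just the list $(S_k)$, and unrelated configurations can share it. Let $N$ be odd and large. By exchanging particles and holes we may take $\delta\le\nu<1/2$. Constants will depend only on $\delta$. The number $\Theta$ of divisors of $N$ is $N^{o(1)}$, and Euler's function satisfies $\varphi(N)=N^{1-o(1)}$.

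A *type* $\tau$ is a pair $a,b\ne0$ with $a\pm b$ units. A *hop* of this type, with centre $x$ and sign $\sigma=+1$, moves two electrons from $x\pm a$ to $x\pm b$. The reverse hop has $\sigma=-1$. Put
$$F_\tau=\sum_xc^\dagger_{x+b}c^\dagger_{x-b}c_{x-a}c_{x+a}+{\rm h.c.},\qquad \gamma_k=\omega^{kb}+\omega^{-kb}-\omega^{ka}-\omega^{-ka}.\tag{10}$$
Then $\gamma_k\ne0$ for $k\ne0$. For a hop $f\to f'$, define its *profile*
$$e(j)=\tfrac12\big[(f+f')(x+j)+(f+f')(x-j)\big].$$
The change $\alpha$ of the weight is given by
$$\alpha(S_k)=\sigma\gamma_k\,\hat e(k),\qquad \hat e(k)=2\,{\rm Re}\big(\hat f(k)\omega^{-kx}\big)+\sigma\gamma_k .\tag{11}$$
Every profile has mean $2\nu\ne1$ and satisfies $e(a)=1$. Therefore $\alpha\ne0$, and
$$\text{hops of one type with proportional }\alpha\text{ have equal profiles.}\tag{12}$$
Indeed, proportionality gives $e-2\nu=t(e'-2\nu)$, and evaluation at $a$ gives $t=1$.

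Let $F$ be a real combination of the $F_\tau$, and let $\Pi_\ell$ project on the weight $\ell$. Since $\Pi_\ell F\Pi_\ell=0$, the eigenvalues of $D+\epsilon F$ near $\ell(D)$ have second-order coefficients equal to the eigenvalues of
$$M_\ell=\sum_{\ell'\ne\ell}\frac{\Pi_\ell F\Pi_{\ell'}F\Pi_\ell}{(\ell-\ell')(D)}.\tag{13}$$
For a factor $Q$, take the lowest coefficient in $\epsilon$ of $Q(\ell(D)+\epsilon^2y;D+\epsilon F)$ and make it monic in $y$. The result $Q_\ell(y)$ is rational in $D$ and polynomial in $F$. The product of the $Q_\ell$, with multiplicities, is $\det(y-M_\ell)$. So a repeated or common factor produces a repeated or common eigenvalue of $M_\ell$ at *each* of its weights. It will suffice to examine one weight of each factor.

We also need to interpret poles of these eigenvalues. Choose $D_0$ so that the weights with value $\ell(D_0)$ are exactly those on the line $\ell+\mathbb R\alpha$. Choose $D_1$ with $\ell(D_1)=0$ and $\alpha(D_1)=1$. If $Q$ has $\rho$ weights on the line, then
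$$s^{-\rho}\,Q\big(\ell(D_0)+s\lambda;\ D_0+sD_1+s\epsilon F\big)\tag{14}$$
is a polynomial. Its value $Q^0(\lambda,\epsilon)$ at $s=0$ divides the characteristic polynomial of $D_1+\epsilon F$ compressed to the weights on the line.

Put $\lambda=j+\epsilon^2y$ in Eq. (14) and take the lowest coefficient in $\epsilon$. Its leading coefficient in $y$ stays nonzero at $s=0$. Hence the roots of $Q_{\ell+j\alpha}$, multiplied by $s$, tend to the second-order coefficients of the roots of $Q^0$ that start at $j$. We call these limits *residues*. A $2\times2$ block joining $j$ to $j+1$ with amplitude $w\neq0$ gives the irreducible polynomial
$$(\lambda-j)(\lambda-j-1)-|w|^2\epsilon^2.\tag{15}$$
Its residues are $-|w|^2$ at $j$ and $+|w|^2$ at $j+1$.

We now show that there is $c>0$ such that *every factor has a weight $\ell$ and a type $\tau$ with these properties:*

1. Every configuration of weight $\ell$ admits at least $cN$ hops of type $\tau$.
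2. No such configuration contains a coset of a subgroup of index at most $C=4/c$.
3. $S_1\ne0$ and $S_1\ne\gamma_1^2$.

The mean of $S_k$ over the weights of any factor satisfies
$$\langle S_k\rangle\le3N\qquad(k\ne0).\tag{16}$$
To see this, apply the Fourier transform, which turns $S_k$ into $G=\sum_{x,y}c_y^\dagger c_{y+k}c^\dagger_{x+k}c_x$. The term $(x,y)$ adds $(\omega^k-1)(\omega^x-\omega^y)$ to $\hat f(1)$. For each $x$, with at most one exception, at most two values of $y$ preserve $|\hat f(1)|$. Hence $\|\Pi_\ell G\Pi_\ell\|\le3N$. By linearity, the sum of the roots at $G$ is the derivative at $\epsilon=0$ of their sum at $D+\epsilon G$. First-order perturbation theory now gives Eq. (16).

Let $A(j)=\sum_xf(x)f(x+j)$ and $B(j)=A(j)-\nu^2N$. Let $h$ count the patterns $1001$ and $0110$, and let $W$ count all windows of four consecutive sites holding two electrons. Summing $(f(x+1)-f(x))(f(x+3)-f(x+2))$ and $(f(x+2)-f(x))(f(x+3)-f(x+1))$ over $x$ gives
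$$W=3h+2B(2)-2B(3).\tag{17}$$
Fix a multiple $J\ge16/\delta^2$ of four. Suppose $f(x)=f(x+1)=1$ and none of the windows starting at $x,\dots,x+J-1$ holds exactly two electrons. Then they all hold at least three, so these $J$ sites hold at least $J\nu+J/4$ electrons. Chebyshev's inequality gives
$$A(1)\le JW+\frac{16}{J^2}\sum_{|j|<J}(J-|j|)B(j).\tag{18}$$
Here $B(0)\le N/2$. Dilating by a unit $g$, we find that the number of hops of type $\tau_g=(3g/2,g/2)$ is at least
$$L_g=3cN+\sum_{j=1}^{J-1}c_jB(gj),\qquad c=\frac{\delta^2}{18J},\tag{19}$$
with constants $c_j$. In particular $L_g\le N$.

Now $B(gj)=N^{-1}\sum_{k\ne0}S_k\omega^{gjk}$. The mean of $\omega^{gl}$ over units $g$ has modulus at most $1/\varphi(o)$, where $o$ is the additive order of $l$. By Eq. (16), the mean of $B(gj)$ over $g$ and over the weights of $Q$ has modulus at most $3j\Theta=o(N)$. Thus $L_g\ge2cN$ for a proportion at least $c-o(1)$ of the pairs $(g,\ell)$.

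Let $E$ be the sum of $S_k$ over nonzero $k$ of order at most $C$. By Eq. (16), $E\le N^{3/2}$ for all but a proportion $o(1)$ of the weights. So some weight has $E\le N^{3/2}$ and has $L_g\ge2cN$ for at least $c\varphi(N)/2$ units $g$.

Suppose that this weight has $S_1=0$, and take $F=F_{\tau_g}$ for one of those units. After a hop, $\hat f'(1)=\sigma\gamma_1\omega^x$ determines $x$ and $\sigma$, so $M_\ell$ is diagonal. Every $\alpha$ has $\alpha(S_1)=\gamma_1^2$, so no poles cancel. A root of $Q_\ell$ therefore has a nonzero residue at some $\alpha$.

A neighbour of weight $\ell+\alpha$ cannot hop on to $\ell+2\alpha$, since $|\omega^x\pm\omega^y|^2\ne2$ for odd $N$. By singular value decomposition, the part of the compressed operator that meets $\ell$ consists of blocks of size at most two. Hence $Q^0$ contains a polynomial (15) with $j=0$, and $\ell+\alpha$ is a weight of $Q$. Replace $\ell$ by it. One hop changes each $A(j)$ and $\hat f(k)$ by $O(1)$, so we still have $L_g\ge cN$ and $E=O(N^{3/2})$.

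We now have $S_1\ne0$. At most twelve units $g$ give $\gamma_1^2=S_1$, so we can choose $g$ satisfying properties 1 and 3. A filled coset of index at most $C$ would give $E\ge N^2/4C$ by Parseval's identity. This proves property 2.

Fix this $\ell$ and $F=F_\tau$. Write $\gamma=\gamma_1$ and $z=\hat f(1)$, and call $\beta=\hat e(1)$ the *label* of a hop. Call configurations *equivalent* if they differ by a translation or reflection. We shall find a limit in which $M_\ell$ is diagonal and separates inequivalent configurations.

We use a theorem of Beukers and Smyth [16]. A complex Laurent polynomial in $X,Y$ whose Newton polygon has area $V>0$ has at most $22V$ zeros in pairs of roots of unity, unless it has a factor $X^iY^j-\eta$ with $\eta$ a root of unity.

An off-diagonal entry of $M_\ell$ comes from hops $f\to f'\leftarrow h$ with centres $x\ne y$. By Eq. (12) they have the same sign and profile. Thus $\hat f(k)\omega^{-kx}$ and $\hat h(k)\omega^{-ky}$ have the same real part and modulus, so they are equal or conjugate.

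Say that $f,h$ are in one *family* if, for every $k$, $\hat h(k)$ is a power of $\omega$ times $\hat f(k)$ or its conjugate. Then $M_\ell$ preserves the span of each family. A configuration is determined by its coefficients with $k\mid N$, so a family has at most $(2N)^\Theta$ members. Its labels lie among the $2N$ numbers $2\,{\rm Re}(z\omega^{-x})\pm\gamma$.

The equality of the two profiles also gives $\hat f'(1)=\omega^{x+y}\overline{\hat f'(1)}$. So $(\sigma\omega^x,\omega^{x+y})$ is a zero of
$$X(\gamma X+z)-Y(\bar zX+\gamma).\tag{20}$$
By property 3, this polynomial is irreducible and has four terms. Hence at most 22 labels in each family enter off-diagonal entries. Call them *shared*.

Likewise, two hops from $f$ with opposite signs and equal labels give a zero of $\bar z(X-Y)+z(X^{-1}-Y^{-1})+2\gamma$. This polynomial does not vanish identically on any curve $(X_0t^i,Y_0t^j)$, so there are at most 88 such hops.

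Let $p_f(\beta)=\sum1/\alpha$, summed over the hops from $f$ with label $\beta$. The diagonal entry of $M_\ell$ is $-\sum_\beta p_f(\beta)$. We claim that *for inequivalent $f,h$ of weight $\ell$, the functions $p_f(\beta)$ and $p_h(\beta)$ differ for at least $cN/10$ labels.*

Suppose not. A label belongs to at most four hops from $f$, and reciprocals of nonproportional linear forms are linearly independent. So at least $cN/2$ hops from $f$, with centres $x$, match hops from $h$ of the same sign and profile, with centres $y(x)$. Using one match, translate or reflect $h$ so that $\hat h(1)=z$.

Every match then has either $y=x$ or $z=\omega^{x+y}\bar z$, and the second alternative fixes $x+y$. After another reflection if needed, $y=x$ for at least $cN/4$ centres. The function $f-h$ is odd about each of these centres, so its periods form a subgroup of index at most $C$. Since $f\ne h$, it equals one on some coset. This contradicts property 2 and proves the claim.

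We also need to know that few labels lie in a small subspace. Put $b_x=2\,{\rm Re}(z\omega^{-x})$, and suppose that $b_x\in V$ for $x\in\Omega$, where $V\subset\mathbb Q(\omega)$ has rational dimension $\rho$. We have
$$\omega^sb_{x+s}-b_x=\bar z(\omega^{2s}-1)\,\omega^x .\tag{21}$$
For $s\ne0$, the numbers $\omega^x$ with $x,x+s\in\Omega$ therefore span at most $2\rho$ dimensions. Any $\varphi(N)$ consecutive powers of $\omega$ are independent, so there are at most $2\rho N/\varphi(N)$ such $x$. Summing over $s$ gives
$$|\Omega|(|\Omega|-1)\le2\rho N^2/\varphi(N).\tag{22}$$

Take the union of any two families of weight $\ell$. We build a rational affine subspace $\Lambda$, containing no shared label, by adjoining labels one at a time. Any label outside the linear span of $\Lambda$, $\gamma$ and the shared labels may be adjoined. While $\dim\Lambda=O(\Theta\log N)$, Eq. (22) shows that only $o(N)$ of the at most $4N$ labels are excluded.

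By the claim, some allowed label separates a proportion at least $c/80$ of the inequivalent pairs not yet separated. There are at most $4(2N)^{2\Theta}$ pairs. After $O(\Theta\log N)$ choices, each is separated by a label in $\Lambda$.

Choose a rational affine function $\psi$ that vanishes on $\Lambda$ and at no shared label. There is a $D_0$ with $\alpha(D_0)=\sigma\psi(\beta)$ for every hop of type $\tau$. Indeed, the linear part of $\psi$ is a real combination of the conjugates $\hat e(k)$ of $\beta$, and the constant part is supplied by $N^{-1}\sum_{k\ne0}\hat e(k)\omega^{-ka}=1-2\nu$. On the two families,
$$\lim_{s\to0}sM_\ell(D_0+sD_1)=-\,{\rm diag}_f\sum_{\psi(\beta)=0}p_f(\beta)(D_1).\tag{23}$$
By Eq. (12), poles with different labels cannot cancel. For generic $D_1$, the entries of Eq. (23) are therefore different for inequivalent configurations.

If $\kappa_1\ne0$, each equivalence class contributes at most one vector to $\mathcal M_\kappa$, since $d$ is odd. The same holds for the even and odd parts $\mathcal M_0^\pm$ of $\mathcal M_0$ under $I$. On these spaces $M_\ell$ has generically simple spectrum, so $Q$ is not repeated. If $\kappa_1'\ne\pm\kappa_1$, no class contributes to both $\mathcal M_\kappa$ and $\mathcal M_{\kappa'}$, so $Q$ is not common to them.

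Finally, if $\kappa'\ne\pm\kappa$, one of the forms $\kappa_1,\kappa_2,\kappa_1+\kappa_2$ distinguishes them even up to sign, because any two of these forms determine $\kappa$. We may make that form the first coordinate. Thus $P_\kappa=P_{-\kappa}$ has no repeated factor for $\kappa\ne0$, and neither have the polynomials $P_0^\pm$ of $\mathcal M_0^\pm$. Momenta that are not equal or opposite share no factor. This proves (B).

It remains to separate the two parities when $N$ is prime. Then $d=1$, and $\mathcal M_0$ is spanned by the configurations of sum zero. Every symmetric configuration has parity $(-1)^{\lfloor n/2\rfloor}$, so $P_0^+$ and $P_0^-$ have different degrees. It suffices to prove that each is irreducible. Fix a parity, with basis the nonzero vectors $|f\rangle\pm I|f\rangle$.

For prime $N$, a configuration is determined by $\hat f(1)$; this independence of roots of unity is also used in [9]. By Eqs. (11) and (12), two hops of one type between the same two weights differ by a translation or reflection. In $\mathcal M_0$ this must be the identity or $I$. So $\Pi_{\ell'}F_\tau\Pi_\ell$ has at most one nonzero entry in the parity basis. Each hop between two basis vectors gives a nonzero entry, and $M_\ell$ is diagonal for a single type.

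Moreover, $f$ cannot have hops of one type with opposite signs and equal profiles. If their centres were $x,y$, the function $o(i)=f(i)-f(x+y-i)$ would satisfy
$$o(x+j)-o(y+j)=\pm2\big(1_{\{\pm a\}}-1_{\{\pm b\}}\big)(j).\tag{24}$$
Then $o$ would have constant parity. It vanishes at $(x+y)/2$ and $|o|\le1$, so $o=0$, contradicting Eq. (24).

On a line $\ell+\mathbb R\alpha$, the nonzero blocks of $F_\tau$ are therefore of the form (15), with at most one for each $j$. If $F_\tau$ does not annihilate the basis vector of $f$, its diagonal entry in $M_\ell$ is distinguished from all the others by a pole and the sign of the residue. That entry belongs to a unique factor $Q(f,\tau)$. Equation (15) gives
$$Q(f,\tau)=Q(f',\tau)\quad\text{whenever a }\tau\text{-hop joins the basis vectors of }f\text{ and }f'.\tag{25}$$

Call $f$ *rigid* if it is not symmetric and no other configuration of its weight differs from it on at most eight sites. Its basis vector is then an eigenvector of $M_\ell$ for every $F=\sum t_\tau F_\tau$. The eigenvalue is polynomial in the $t_\tau$, so it is identically a root of one $Q_\ell$. Hence $Q(f,\tau)$ does not depend on $\tau$ when $f$ is rigid.

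Every configuration admits at least $\delta^4N$ hops of some type. Indeed, let $p_x$ count the occupied pairs with centre $x$. There are at least $p_x$ empty pairs with that centre. The total number of hops is thus at least $\sum p_x^2\ge\binom n2^2/N$, and there are fewer than $N^2/8$ types up to signs and order.

A *reservoir* at $f$ is a set of $L=\lceil\sqrt N\,\rceil$ available hops of one type $\tau$ whose sites and their mirror images are all distinct. Reservoirs can be chosen greedily, even avoiding $O(\sqrt N)$ prescribed sites. Performing subsets $w$ of these hops gives a cube of configurations $f+w$. At most one vertex is symmetric. The others are connected, so by Eq. (25) they define one factor.

Almost all vertices are rigid. To see this, fix a possible nonzero difference $\chi$ supported on at most eight sites. If $f+w$ and $f+w+\chi$ have the same weight, then $w$ satisfies a linear system whose columns, up to sign, are the functions
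$$j\mapsto\chi(x+j)+\chi(x-j),$$
with $x$ running over the centres. At most one column vanishes, and each row and column has at most 16 nonzero entries. The rank is therefore at least $(L-1)/256$. Summing over $\chi$, the proportion of nonrigid vertices is at most $(3N)^82^{-(L-1)/256}+2^{-L}=o(1)$.

Consider two reservoirs at $f$ with disjoint sites. Choose $w$ in the first and $w'$ in the second so that $f+w$, $f+w+w'$ and $f+w'$ are rigid. Passing through these three configurations, using Eq. (25) and changing type at each, shows that the reservoirs define the same factor. Any two reservoirs are disjoint from a third, so this factor depends only on $f$. Call it $Q(f)$.

If any hop joins $f$ to $f'$, take a reservoir avoiding its sites and choose $w$ so that $f+w$ and $f'+w$ are rigid. The same argument gives $Q(f)=Q(f')$. Steps are hops, and we showed above that they connect all configurations of sum zero. So $Q(f)$ is independent of $f$.

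By property 1, every factor equals $Q(f,\tau)$ for some $f$ admitting a reservoir of type $\tau$. There is thus only one factor, and by the proof of (B) it is not repeated. This proves (C).

In summary, the equality between degeneracy and the dimension of the cyclic representation of $sl_q(2)$, found in [3] for one free particle, holds for every level of any number of electrons with generic three-body forces, or four-body forces when $N$ is even. For generic pair forces in the range of (B), the spectrum is simple in each symmetry sector, and different momenta share a level only through inversion. For large prime $N$ the quantum group accounts for all the degeneracy even with pair forces. We have not settled whether three-body forces suffice for even $N$, how pair forces behave for even $N$, or whether the two parities at zero momentum generically separate for composite $N$. The results give no lower bound on the splittings and make no claim about a particular potential such as the Coulomb one.
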